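\documentclass[twocolumn,amsmath,amssymb,prb,a4paper,floatfix]{revtex4}
\begin{document}

\title{Optimal extended Boole-Bell inequalities for quantum pair experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Boole-Bell inequalities bind quantum theory if two-valued
variables are measured together, as $n$-tuples. We determine what
remains of them if the variables are measured in pairs only. If the
single-variable averages vanish, a fraction of at least
$n\sin^2(\pi/2n)$ of any quantum pair statistics can be grouped into
$n$-tuples. For an Einstein-Podolsky-Rosen-Bohm experiment with $m$
settings at one station and any number $m'\ge m$ at the other, the
fraction is at least $2m\sin^2(\pi/4m)$. Both values are attained.
Thus the chained inequality is optimal among all Bell inequalities
with the same number of two-valued settings. As a consequence, every
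Boole-Bell correlation inequality has a counterpart, with a best
possible constant, that no quantum state can violate. For arbitrary
single-variable averages we determine the smallest fraction up to a
factor that is asymptotically less than $1.29$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Introduction}

Much of the discussion on the foundations of quantum theory turns on
whether data that were recorded in pairs can be regarded as parts of
longer records. Conditions for this to be possible were found by
Boole~\cite{Boole}, Vorob'ev~\cite{Vorobev}, Bell~\cite{Bell} and
Fine~\cite{Fine}. De Raedt, Hess and Michielsen~\cite{DHM} derived
such conditions, the extended Boole-Bell inequalities (EBBI), for data,
for non negative functions and for quantum theory. Their main result
rests on the premise that the experiment yields triples or, more
generally, $n$-tuples. In this paper we drop that premise. We ask how
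large a part of the pairs quantum theory itself forces to come from
$n$-tuples, and which inequalities follow from this.

The relevant quantity is the largest fraction $\Delta$ of the pairs
that can be grouped into $n$-tuples. For the four experiments of
Clauser, Horne, Shimony and Holt (CHSH)~\cite{CHSH}, De Raedt
{\sl et al.}~\cite{DR23} proved that the CHSH function of any data is
at most $4-2\Delta$. For probabilities, $\Delta$ is the local content
of Elitzur, Popescu and Rohrlich~\cite{EPR2}, also known as the
noncontextual fraction~\cite{ABM}. Barrett, Kent and Pironio~\cite{BKP}
used the chained inequality~\cite{Pearle,BC} to show that the singlet
state, with $m$ suitable settings per station, has
\begin{equation}
\Delta\le 2m\sin^2\frac{\pi}{4m}.
\label{bkp}
\end{equation}
This bound underlies several
experiments~\cite{Pomarico,Christensen,Tan}.

Less is known in the opposite direction. Wehner~\cite{Wehner} showed
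that no quantum system does better than Eq.~(\ref{bkp}) on the chained
inequality itself. This settles the matter if the measured pairs form
a single cycle, where all inequalities are known~\cite{Araujo}. In
general, however, a lower bound on $\Delta$ has to cover all Bell
inequalities at once, and deciding whether all of them hold is
NP-complete~\cite{Pitowsky}. A theorem of Cleve, H{\o}yer, Toner and
Watrous~\cite{CHTW} implies $\Delta>0$ for two stations with finitely
many two-valued settings. The local content of pure two-spin states is
known when all settings are allowed~\cite{Portmann}, but for the
singlet it is then zero. We are not aware of earlier work that decides
whether some other inequality, or a larger Hilbert space, can improve
on Eq.~(\ref{bkp}) for general $m$.

We prove that if the single-variable averages vanish, no improvement is
possible, for any $m$, even if one of the stations may use arbitrarily
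many settings. For arbitrary states we prove that $\Delta$ still cannot
decrease faster than $1/m$. The results are mathematical and do not
depend on an interpretation of Bell's work.

The paper is organized as follows. Two introductory subsections fix the
notation and relate $\Delta$ to inequalities. Section~\ref{functions}
proves a bound on the coefficients of Boole inequalities in any number
of variables. Section~\ref{quantum} contains the results for quantum
theory. Sections~\ref{flux} and \ref{eprb} apply them to flux tunneling
and to Einstein-Podolsky-Rosen-Bohm (EPRB) experiments.
Section~\ref{conclusions} lists the conclusions and what remains open.

\subsection{Experiments: pairs and $n$-tuples}

Let $S_1,\ldots,S_n$ take the values $\pm1$. A separate experiment is
performed for each pair $(i,j)$, $i<j$, in a set $G$. We view $G$ as a
graph with $|G|$ edges and assume that it contains a cycle. Let $\tau$
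be the smallest size of a set of variables that contains at least one
member of every measured pair. All our bounds depend on $G$ only
through
\begin{equation}
\ell=\min(n,2\tau)\ge3 .
\label{ell}
\end{equation}
If all pairs are measured, $\ell=n$. In an EPRB experiment with $m$ and
$m'\ge m\ge2$ settings, $\ell=2m$. In both cases $G$ has a cycle of
length $\ell$.

An {\sl outcome} $c=(i,j;S,S')$ is the statement that $S_i=S$ and
$S_j=S'$, where $(i,j)\in G$. For an $n$-tuple
$\mathbf S=(S_1,\ldots,S_n)$ we put $\chi_c(\mathbf S)=1$ if this
statement is true and $\chi_c(\mathbf S)=0$ otherwise. A {\sl table}
$P$ consists of numbers $P_c=P_{ij}(S,S')\ge0$ that add up to one for
each measured pair. We define
\begin{equation}
\Delta(P)=\max_f\sum_{\mathbf S}f(\mathbf S),
\label{primal}
\end{equation}
the maximum being over all non negative functions $f$ with
\begin{equation}
\sum_{\mathbf S}f(\mathbf S)\chi_c(\mathbf S)\le P_c
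\quad\text{for all }c .
\label{constraint}
\end{equation}
We have $0\le\Delta(P)\le1$. The value one is taken if and only if all
$P_{ij}$ are marginals of one probability distribution of $n$
variables, which is the premise of Ref.~\onlinecite{DHM}.

To connect Eq.~(\ref{primal}) with data, suppose that each experiment
records $M$ pairs, with table of relative frequencies $F$. Let $N$ be
the largest number of $n$-tuples that can be assembled if each
$n$-tuple uses up one matching pair from every experiment. Then
\begin{equation}
\Delta(F)-\frac{4|G|}{M}\le\frac NM\le\Delta(F).
\label{data}
\end{equation}
Indeed, $N/M$ is the maximum in Eq.~(\ref{primal}) over those $f$ for
which $Mf$ is integer valued. The linear program has $4|G|$
constraints, hence an optimal solution with at most $4|G|$ nonzero
entries. Rounding $Mf$ down gives the lower bound.

\subsection{Fractions of $n$-tuples and inequalities}

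We call a set of coefficients $w_c\ge0$ {\sl admissible} if
\begin{equation}
W(\mathbf S)\equiv\sum_c w_c\chi_c(\mathbf S)\ge1
\quad\text{for all }\mathbf S .
\label{adm}
\end{equation}
Each admissible $w$ gives a Boole inequality $\sum_cw_cP_c\ge1$ for
tables that derive from $n$-tuples. By linear programming duality (see
also Ref.~\onlinecite{ABM}),
\begin{equation}
\Delta(P)=\min_{w\ \text{admissible}}\ \sum_cw_cP_c .
\label{dual}
\end{equation}

An admissible $w$ is {\sl minimal} if no coefficient can be lowered
without losing admissibility. Equivalently, for each $c$ with $w_c>0$
there is an $\mathbf S$ with $\chi_c(\mathbf S)=1$ and
$W(\mathbf S)=1$. Lowering the coefficients one after the other as far
as possible makes any admissible $w$ minimal. As $P_c\ge0$, the minimum
in Eq.~(\ref{dual}) is attained by a minimal $w$.

\section{Boole inequalities for any number of variables}
\label{functions}

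No use is made of quantum theory in this section.

\subsection{Minimal inequalities}

A minimal $w$ may have of the order of $n^2$ nonzero coefficients. We
show that their sum $\Vert w\Vert=\sum_cw_c$ is nevertheless at most
linear in $n$. Let $d_i(S)$ be the sum of the $w_c$ over all outcomes
$c$ that prescribe $S_i=S$.

\medskip\noindent
{\bf Theorem I:}
If $w$ is minimal, then $d_i(S)\le2$ for all $i$ and $S$, and
\begin{equation}
\Vert w\Vert\le2\ell .
\label{total}
\end{equation}

\medskip\noindent
{\bf Proof:}
Fix $i$ and $S$ with $d_i(S)>0$. For every outcome $c$ that has $w_c>0$
and prescribes $S_i=S$, choose an $n$-tuple with $\chi_c=1$ and $W=1$.
Repeating some of them if necessary, we obtain a list
$\mathbf S^{1},\ldots,\mathbf S^{R}$ with $R\ge4$ even. All its members
have $S_i=S$. We will turn this list into a family of $n$-tuples of
total measure $R-2$ in which no outcome occurs more often than before,
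and in which each of the chosen outcomes has lost at least one unit.

Let $I=\{1,\ldots,R\}$ and $\Omega=I\times[2/R,1]$. Let $\nu$ be the
product of counting measure and length, so that $\nu(\Omega)=R-2$. To
each $X\subseteq I$ we assign a set $\Gamma(X)\subseteq\Omega$. We put
$\Gamma(\emptyset)=\emptyset$ and
\begin{equation}
\Gamma(X)=
\begin{cases}
X\times[1/|X|,1], & 1\le|X|\le R/2,\\
\Omega\setminus\Gamma(I\setminus X), & |X|>R/2 .
\end{cases}
\label{Gamma}
\end{equation}
This map has three properties.

(a) $\Gamma(I\setminus X)=\Omega\setminus\Gamma(X)$. For $|X|\ne R/2$
this is the definition. For $|X|=R/2$ it holds because then
$\Gamma(X)=X\times[2/R,1]$.

(b) If $X\subseteq Y$ then $\Gamma(X)\subseteq\Gamma(Y)$. For
$|Y|\le R/2$ this is read off from Eq.~(\ref{Gamma}). For $|X|\ge R/2$
it follows by taking complements and using (a). In the remaining case
we insert a set of size $R/2$ between $X$ and $Y$.

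(c) $\nu(\Gamma(X))=h(|X|)$, where $h(0)=0$, $h(k)=k-1$ for
$1\le k\le R-1$, and $h(R)=R-2$. Thus $h$ increases in steps of zero or
one, and $h(k)\le k-1$ for $k\ge1$.

By (a) and (b), the set $\Gamma(X\setminus Y)$ lies in $\Gamma(X)$ and
is disjoint from $\Gamma(Y)$. Therefore, for all $X$ and $Y$,
\begin{eqnarray}
\nu\big(\Gamma(X)\cap\Gamma(Y)\big)
&\le& h(|X|)-h(|X\setminus Y|)
\nonumber\\
&\le&|X\cap Y| .
\label{contract}
\end{eqnarray}
If $X=I$ and $Y\ne\emptyset$, we have the stronger bound
\begin{equation}
\nu\big(\Gamma(X)\cap\Gamma(Y)\big)=h(|Y|)\le|X\cap Y|-1 .
\label{gain}
\end{equation}

Let $X_j(T)=\{r\in I\,|\,S^r_j=T\}$ for $T=\pm1$. For $z\in\Omega$ we
define the $n$-tuple $\mathbf S(z)$ by setting $S_j(z)=T$ if
$z\in\Gamma(X_j(T))$. By (a), exactly one value of $T$ qualifies. The
outcome $c=(j,k;T,T')$ occurs $|X_j(T)\cap X_k(T')|$ times in the
original list. In the new family it occurs on the set
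$\Gamma(X_j(T))\cap\Gamma(X_k(T'))$. As $X_i(S)=I$, Eq.~(\ref{gain})
applies to every outcome that contributes to $d_i(S)$. For the other
outcomes we use Eq.~(\ref{contract}). Integrating Eq.~(\ref{adm}) gives
\begin{eqnarray}
R-2&\le&\int_\Omega W(\mathbf S(z))\,d\nu(z)
\nonumber\\
&\le&\sum_{r=1}^RW(\mathbf S^r)-d_i(S)=R-d_i(S),
\end{eqnarray}
that is, $d_i(S)\le2$.

Every $w_c$ enters two of the $2n$ sums $d_i(S)$, hence
$\Vert w\Vert\le2n$. Every $w_c$ also enters at least one of the
$2\tau$ sums that belong to the set of variables defining $\tau$, hence
$\Vert w\Vert\le4\tau$. This proves Eq.~(\ref{total}).

\subsection{Comparing two tables}

Theorem I allows us to pass from a table that is known to derive from
$n$-tuples to one that is not.

\medskip\noindent
{\bf Theorem II:}
Let $P$ and $Q$ be tables and let $\alpha,\epsilon\ge0$. If
$Q_c\le\alpha P_c+\epsilon$ for all $c$, then
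\begin{equation}
\Delta(Q)\le\alpha\Delta(P)+2\ell\epsilon .
\label{transfer}
\end{equation}
In particular, any two tables satisfy
\begin{equation}
|\Delta(P)-\Delta(Q)|\le2\ell\max_c|P_c-Q_c| .
\label{lipschitz}
\end{equation}

\medskip\noindent
{\bf Proof:}
Take a minimal $w$ with $\sum_cw_cP_c=\Delta(P)$. By Eq.~(\ref{dual}),
$\Delta(Q)\le\sum_cw_cQ_c\le\alpha\Delta(P)+\epsilon\Vert w\Vert$, and
Eq.~(\ref{total}) applies. Setting $\alpha=1$ and interchanging $P$ and
$Q$ yields Eq.~(\ref{lipschitz}).

\subsection{Relation to earlier work}

Rational coefficients that are invariant under $(S,S')\to(-S,-S')$
describe signed multigraphs. For these, the bound $d_i(S)\le2$ states
that a critically $k$-frustrated signed graph has degree at most $2k$.
This was conjectured by Cappello {\sl et al.}~\cite{Cappello} and has
recently been proved by Wang~\cite{Wang} by means of a submodular
function. That special case would suffice for Theorems III and IV
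below. Theorem I does not assume the symmetry, as is required for
Theorems II and V, and its proof does not use Ref.~\onlinecite{Wang}.

The continuity of $\Delta$ was studied by Vall\'ee
{\sl et al.}~\cite{Vallee}. We will see that the constant in
Eq.~(\ref{lipschitz}) is the best possible if $G$ has a cycle of length
$\ell$.

\subsection{Summary}

However complicated a minimal Boole inequality may be, the sum of its
coefficients is at most $2\ell$. Consequently, an error $\epsilon$ in
all entries of a table changes the fraction of $n$-tuples by at most
$2\ell\epsilon$, irrespective of the number of experiments.

\section{Extended Boole-Bell inequalities for quantum pair experiments}
\label{quantum}

\subsection{Quantum tables}\label{tables}

Let $\rho$ be a density matrix on a Hilbert space of any dimension, and
let $A_1,\ldots,A_n$ be Hermitian operators with spectrum in $[-1,1]$.
We put
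\begin{equation}
E_i=\mathbf{Tr}\,\rho A_i,\qquad
E_{ij}=\mathrm{Re}\,\mathbf{Tr}\,\rho A_iA_j .
\label{E}
\end{equation}
A {\sl quantum table} is a table of the form
\begin{equation}
P_{ij}(S,S')=\frac{1+SE_i+S'E_j+SS'E_{ij}}{4}.
\label{qtable}
\end{equation}
As for every table, the entries are required to be non negative. With
$M_i(S)=(1+SA_i)/2$, this covers the following experiments.

\begin{enumerate}
\item
The operators of each measured pair commute, as they do for two
different particles. Then
$P_{ij}(S,S')=\mathbf{Tr}\,\rho M_i(S)M_j(S')$, which is
Eq.~(\ref{qtable}). Unsharp two-valued measurements are included.
\item
Two filtering-type measurements, with $A_i^2=A_j^2=1$, are made in
succession. Then
$P_{ij}(S,S')=\mathbf{Tr}\,\rho M_i(S)M_j(S')M_i(S)$. Because
$\sum_SS\,M_i(S)A_jM_i(S)=(A_iA_j+A_jA_i)/2$, the correlation is the
$E_{ij}$ of Eq.~(\ref{E}) for every $\rho$~\cite{Fritz}. If $\rho$ is
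proportional to the unit matrix, the whole table is given by
Eq.~(\ref{qtable}).
\end{enumerate}

Following Tsirelson~\cite{Tsirelson}, we represent Eq.~(\ref{E}) by
vectors. The form $\mathrm{Re}\,\mathbf{Tr}\,\rho XY$ is symmetric and
positive semidefinite on Hermitian operators. Its values on
$1,A_1,\ldots,A_n$ are therefore the inner products of real vectors
$\mathbf u_0,\ldots,\mathbf u_n$, with $|\mathbf u_0|=1$ and
$|\mathbf u_i|\le1$. Giving each $\mathbf u_i$ a component along a new
direction of its own, we may assume that all are unit vectors, while
\begin{equation}
E_i=\mathbf u_0\cdot\mathbf u_i,\qquad
E_{ij}=\mathbf u_i\cdot\mathbf u_j\quad(i\ne j).
\label{vectors}
\end{equation}

\subsection{Vanishing single-variable averages}

We first consider the tables
\begin{equation}
P_{ij}(S,S')=\frac{1+VSS'\,\mathbf u_i\cdot\mathbf u_j}{4}.
\label{unbiased}
\end{equation}
For $V=1$ they include all quantum tables with $E_1=\ldots=E_n=0$. A
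visibility $V<1$ accounts for noise. We write
\begin{equation}
\gamma=\frac{\pi}{\ell},\qquad
V_\ell=\frac{1}{\cos\gamma+\gamma\sin\gamma}<1 .
\end{equation}

\medskip\noindent
{\bf Theorem III:}
Let $V_\ell\le V\le1$. The following statements hold:
\begin{itemize}
\item[]{III.1 For any unit vectors $\mathbf u_1,\ldots,\mathbf u_n$,
the table Eq.~(\ref{unbiased}) satisfies
\begin{equation}
\Delta(P)\ge\frac{\ell}{2}\Big(1-V\cos\frac{\pi}{\ell}\Big).
\label{main}
\end{equation}
For $V=1$ the right hand side is
\begin{equation}
\Delta_\ell\equiv\ell\sin^2\frac{\pi}{2\ell}.
\end{equation}}
\item[]{III.2 If $G$ has a cycle of length $\ell$, there are vectors in
a plane for which Eq.~(\ref{main}) is an equality.}
\item[]{III.3 If Eq.~(\ref{main}) is an equality, then $\ell$ of the
lines spanned by the $\mathbf u_i$ lie in one plane and are equally
spaced, at angles $\pi/\ell$.}
\end{itemize}

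\medskip\noindent
{\bf Proof:}
We begin with III.1 for $\ell\ge4$. To the outcome $c=(i,j;S,S')$ we
assign the vectors
\begin{equation}
\mathbf a_c=S\mathbf u_i,\qquad\mathbf b_c=-S'\mathbf u_j,
\label{ab}
\end{equation}
and the angle $\theta_c\in[0,\pi]$ between them. Then
$4P_c=1-V\cos\theta_c$. Let $\mathbf g$ be a standard Gaussian vector
and let $S_k(\mathbf g)$ be the sign of $\mathbf g\cdot\mathbf u_k$.
The random $n$-tuple $\mathbf S(\mathbf g)$ shows the outcome $c$ if
$\mathbf g\cdot\mathbf a_c>0>\mathbf g\cdot\mathbf b_c$, which has
probability $\theta_c/2\pi$. Averaging Eq.~(\ref{adm}), we find that
every admissible $w$ obeys
\begin{equation}
\sum_cw_c\theta_c\ge2\pi .
\label{length}
\end{equation}

Next, consider on $[0,\pi]$ the function
\begin{equation}
q(\theta)=\cos\gamma-(\theta-\gamma)\sin\gamma-\cos\theta .
\end{equation}
As $q'(\theta)=\sin\theta-\sin\gamma$, it decreases on $[0,\gamma]$,
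increases on $[\gamma,\pi-\gamma]$ and decreases on
$[\pi-\gamma,\pi]$. We have $q(\gamma)=0$ and
\begin{equation}
q(\pi)=\Big(\cot\frac{\gamma}{2}+\gamma-\pi\Big)\sin\gamma .
\end{equation}
The function $\cot(\gamma/2)+\gamma$ decreases on $(0,\pi/4]$, and at
$\gamma=\pi/4$ it equals $1+\sqrt2+\pi/4>\pi$. Hence $q(\pi)>0$, and
$q(\theta)\ge0$ with equality at $\theta=\gamma$ only.

Now take a minimal $w$ that attains the minimum in Eq.~(\ref{dual}).
Expressing $\cos\theta_c$ in terms of $q(\theta_c)$ gives
\begin{eqnarray}
4\Delta(P)&=&V\sum_cw_cq(\theta_c)+V\sin\gamma\sum_cw_c\theta_c
\nonumber\\
&&-\Big(\frac{V}{V_\ell}-1\Big)\Vert w\Vert .
\label{identity}
\end{eqnarray}
We bound the three terms by $q\ge0$, by Eq.~(\ref{length}) and by
Eq.~(\ref{total}), respectively. As $\ell\gamma=\pi$,
\begin{eqnarray}
4\Delta(P)&\ge&2\pi V\sin\gamma
-2\ell\,(V\cos\gamma+V\gamma\sin\gamma-1)
\nonumber\\
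&=&2\ell\,(1-V\cos\gamma),
\end{eqnarray}
which is Eq.~(\ref{main}).

If $\ell=3$, then $n=3$ and all three pairs are measured. The function
\begin{equation}
f(\mathbf S)=\frac18\Big(1+V\sum_{i<j}S_iS_j\,
\mathbf u_i\cdot\mathbf u_j\Big)
\end{equation}
has the marginals $P_{ij}$ but may be negative. Let
$x_1\le\ldots\le x_4$ be its values on the four classes
$\{\mathbf S,-\mathbf S\}$. The entries of $P$ are precisely the sums
$x_k+x_l$ with $k\ne l$, so these sums are non negative. If $x_1\ge0$
then $\Delta(P)=1$, which exceeds the right hand side of
Eq.~(\ref{main}) because $V\ge V_3>2/3$. If $x_1<0$, we replace $x_1$
by zero and $x_k$ by $x_k+x_1$ for $k>1$. The new function is non
negative, satisfies Eq.~(\ref{constraint}) and has the sum $1+4x_1$.
From $|\sum_iS_i\mathbf u_i|^2\ge0$ we obtain $8x_1\ge1-3V/2$. Hence
$\Delta(P)\ge\frac32(1-V/2)$, completing the proof of III.1.

To prove III.2, number the variables on the cycle by $1,\ldots,\ell$
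and put $\mathbf u_k=(\cos k\gamma,\sin k\gamma)$ for $k\le\ell$. The
other vectors are arbitrary. Let $w_c=1$ for the outcomes with
$S_k\ne S_{k+1}$, $1\le k<\ell$, and for those with $S_1=S_\ell$. Let
$w_c=0$ otherwise. This is the chained inequality~\cite{Pearle,BC}. It
is admissible because $S_1=S_2=\ldots=S_\ell$ implies $S_1=S_\ell$. All
$2\ell$ outcomes with $w_c=1$ have $\theta_c=\gamma$. Therefore
$\sum_cw_cP_c$ equals the right hand side of Eq.~(\ref{main}), and
Eq.~(\ref{dual}) gives the equality.

Finally we prove III.3. For $\ell=3$, equality requires
$\sum_iS_i\mathbf u_i=0$ for some $\mathbf S$, which is the assertion.
For $\ell\ge4$, Eq.~(\ref{identity}) shows that $\theta_c=\gamma$
whenever $w_c>0$, and that Eq.~(\ref{length}) is an equality. The
latter means that $W(\mathbf S(\mathbf g))=1$ for every $\mathbf g$
that is not orthogonal to one of the $\mathbf u_k$.

Let $\Pi$ be the plane spanned by the two vectors of one outcome with
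$w_c>0$. Choose $\mathbf g_0\perp\Pi$ such that
$\mathbf g_0\cdot\mathbf u_k\ne0$ for all $\mathbf u_k\notin\Pi$. For
small $\mathbf x\in\Pi$, not orthogonal to any $\mathbf u_k\in\Pi$, we
have
\begin{equation}
W(\mathbf S(\mathbf g_0+\mathbf x))
+W(\mathbf S(\mathbf g_0-\mathbf x))=2 .
\end{equation}
An outcome with at most one of its vectors in $\Pi$ makes a
contribution to the left hand side that does not depend on $\mathbf x$.
An outcome with both vectors in $\Pi$ contributes $w_c$ if the line in
$\Pi$ perpendicular to $\mathbf x$ separates $\mathbf a_c$ from
$\mathbf b_c$, and zero otherwise. The lines through the origin of
$\Pi$ form a circle of length $\pi$. On this circle we thus have a
nonempty finite family of arcs of length $\gamma$, with positive
weights, whose weighted indicator functions add up to a constant away
from finitely many points. Wherever one arc ends, another one must
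begin. Starting from any arc, we find $\ell$ equally spaced end points.
Each end point is a line spanned by one of the $\mathbf u_k$. This
completes the proof.

\medskip
Theorem III also shows that Eq.~(\ref{lipschitz}) is sharp. In the
example of III.2, choose each vector off the cycle orthogonal to all
other vectors. Lowering the visibility from $1$ to $V\ge V_\ell$ changes
the entries of the table by at most $\epsilon=(1-V)\cos\gamma/4$, and it
changes $\Delta$ by exactly $2\ell\epsilon$.

\subsection{EBBI for quantum correlations}

For real numbers $J_{ij}$, $(i,j)\in G$, let
\begin{equation}
B(J)=\max_{\mathbf S}\sum_{(i,j)\in G}J_{ij}S_iS_j .
\end{equation}
The EBBI for correlations extracted from $n$-tuples read
$\sum J_{ij}E_{ij}\le B(J)$. For pair experiments we have

\medskip\noindent
{\bf Theorem IV:}
For every state $\rho$ and all $J_{ij}$, the correlations Eq.~(\ref{E})
satisfy
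\begin{equation}
\sum_{(i,j)\in G}J_{ij}E_{ij}\le
\Delta_\ell B(J)+(1-\Delta_\ell)\sum_{(i,j)\in G}|J_{ij}| .
\label{ebbi}
\end{equation}
If $G$ has a cycle of length $\ell$, then $\Delta_\ell$ cannot be
replaced by a larger number.

\medskip\noindent
{\bf Proof:}
Whatever the values of the $E_i$, the auxiliary table
$P_{ij}(S,S')=(1+SS'E_{ij})/4$ is of the form Eq.~(\ref{unbiased}) with
$V=1$. Let $f$ be optimal for this table, and put
$v_c=|J_{ij}|-SS'J_{ij}\ge0$ for $c=(i,j;S,S')$. By
Eq.~(\ref{constraint}) and III.1,
\begin{eqnarray}
\sum|J_{ij}|-\sum J_{ij}E_{ij}&=&\sum_cv_cP_c
\nonumber\\
&\ge&\sum_{\mathbf S}f(\mathbf S)\sum_cv_c\chi_c(\mathbf S)
\nonumber\\
&\ge&\Delta_\ell\Big(\sum|J_{ij}|-B(J)\Big),\qquad
\end{eqnarray}
which is Eq.~(\ref{ebbi}). To see that the constant is optimal, take
$A_k=\sigma\cdot\mathbf u_k$, with $\sigma$ the Pauli matrices and
$\mathbf u_k$ as in III.2. Let $J_{k,k+1}=1$ for $k<\ell$,
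$J_{1\ell}=-1$, and all other $J_{ij}=0$. Then $B(J)=\ell-2$, and both
sides of Eq.~(\ref{ebbi}) equal $\ell-2\Delta_\ell=\ell\cos\gamma$.

\medskip
For Boole's inequality in three variables, Eq.~(\ref{ebbi}) gives the
familiar value $3/2$. For the CHSH inequality it gives Tsirelson's
$2\sqrt2$~\cite{Tsirelson}, and for the chained inequalities it gives
Wehner's bound~\cite{Wehner}. What is new is that the same constant
$\Delta_\ell$ works for every other $J$.

\subsection{A trap to avoid}

It is tempting to extend III.1 to all quantum tables by reversing both
signs with probability $1/2$, which removes the $E_i$. This argument is
not valid. By Eq.~(\ref{dual}), $\Delta$ is concave, so this averaging
can only increase $\Delta$. A lower bound for the averaged table says
nothing about the original one. Nor does the proof of III.1 carry over.
If $E_i=1$ and $E_j=E_{ij}=0$, the outcome $S_i=-1$, $S_j=+1$ is
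impossible, whereas $\mathbf S(\mathbf g)$ shows it with probability
$1/4$. The random $n$-tuple has to take the $E_i$ into account.

\subsection{Arbitrary states}

\noindent
{\bf Theorem V:}
Every quantum table satisfies
\begin{equation}
\Delta(P)\ge\frac{1}{2+0.52\,\ell}.
\label{general}
\end{equation}

\medskip\noindent
{\bf Proof:}
Let $Z$ and $Z'$ be independent standard normal variables, with density
$\phi$ and distribution function $\Phi$. We put
\begin{equation}
\kappa=2\phi(0)=\sqrt{2/\pi},\quad
\alpha=1+0.26\,\ell,\quad K=\alpha/\kappa .
\end{equation}
Let $Q$ be the table of the random $n$-tuple
$\mathbf S(\mathbf g+K\mathbf u_0)$. Clearly $\Delta(Q)=1$. We will
show that
\begin{equation}
Q_c\le\alpha P_c+\frac{1}{4\ell}\quad\text{for all }c .
\label{goal}
\end{equation}
Theorem II then gives $1\le\alpha\Delta(P)+1/2$, which is
Eq.~(\ref{general}).

Fix $c$, omit the subscript in Eq.~(\ref{ab}), and define
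\begin{equation}
s=\frac{|\mathbf a-\mathbf b|}{2},\quad t=\sqrt{1-s^2},\quad
\delta=\frac{\mathbf u_0\cdot(\mathbf a-\mathbf b)}{2}.
\end{equation}
Let $\bar c$ be the outcome with both signs reversed. From
Eqs.~(\ref{qtable}) and (\ref{vectors}),
\begin{equation}
P_c=\frac{s^2+\delta}{2},\qquad P_{\bar c}=\frac{s^2-\delta}{2}.
\end{equation}
Both are non negative, so $|\delta|\le s^2$. With
$X_a=(\mathbf g+K\mathbf u_0)\cdot\mathbf a$ and
$X_b=(\mathbf g+K\mathbf u_0)\cdot\mathbf b$ we have
$Q_c=\Pr(X_a>0>X_b)$. If $s=0$ then $Q_c=0$, so we assume $s>0$. If
$\delta>0$, then
\begin{eqnarray}
Q_c-Q_{\bar c}&=&\Phi(K\mathbf u_0\cdot\mathbf a)
-\Phi(K\mathbf u_0\cdot\mathbf b)
\nonumber\\
&\le&2\phi(0)K\delta=\alpha(P_c-P_{\bar c}),
\end{eqnarray}
and Eq.~(\ref{goal}) for $c$ follows from that for $\bar c$. It remains
to treat $-s^2\le\delta\le0$.

The normal variables $U=(X_a+X_b)/2$ and $Y=(X_a-X_b)/2$ are
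independent, because $\mathbf a+\mathbf b\perp\mathbf a-\mathbf b$.
Their variances are $t^2$ and $s^2$, the mean of $Y$ is $K\delta$, and
$Q_c=\Pr(|U|<Y)$. The probability that $U$ lies in an interval centered
at zero is largest if its mean vanishes. Hence
\begin{equation}
Q_c\le\Pr(\xi<K\delta),\qquad\xi=t|Z'|-sZ .
\end{equation}
The variable $\xi$ is distributed as the standard normal variable
$tZ'-sZ$ conditioned on $Z'>0$. Its density at $x$ is therefore
$2\phi(x)\Phi(tx/s)$, which is at most $\phi(0)$ for $x\le0$. As
$\phi(0)K(s^2+\delta)=\alpha P_c$, it follows that
\begin{equation}
Q_c\le\alpha P_c+\Pr\big(t|Z'|<sZ-Ks^2\big).
\label{step}
\end{equation}

For $x>0$ and $t>0$, the probability $\Pr(t|Z'|<x)$ is bounded both by
$\kappa x/t$ and by $1$. Averaging these bounds with weights $t$ and
$1-t\le s^2$ gives $\Pr(t|Z'|<x)\le\kappa x+s^2$. For $t=0$ this
inequality is trivial. Let $\langle\cdot\rangle$ denote the average
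over $Z$, let $x_+=\max(x,0)$, and put
\begin{equation}
\psi(y)=\langle(Z-y)_+\rangle=\phi(y)-y\Phi(-y).
\end{equation}
The last term in Eq.~(\ref{step}) is then at most
\begin{equation}
\Big\langle\big(\kappa sZ-(\alpha-1)s^2\big)_+\Big\rangle
=\frac{2}{\pi}\,\frac{y\psi(y)}{\alpha-1},
\label{tail}
\end{equation}
where $y=(\alpha-1)s/\kappa$.

The derivative of $y\psi(y)$ is $\phi(y)-2y\Phi(-y)$. The ratio
\begin{equation}
\frac{y\Phi(-y)}{\phi(y)}=\int_0^\infty e^{-x-x^2/2y^2}\,dx
\end{equation}
increases from zero to one for $y>0$. Thus $y\psi(y)$ has a single
maximum, at the point $y_0$ where this ratio is $1/2$, and its value
there is $y_0\phi(y_0)/2$. The tabulated values $\phi(0.62)<0.3292$ and
$\Phi(-0.62)>0.2676$ show that $y_0<0.62$. As $y\phi(y)$ increases on
$[0,1]$,
\begin{equation}
\frac2\pi\,y\psi(y)<\frac{0.62\times0.3292}{\pi}<0.065 .
\end{equation}
Hence Eq.~(\ref{tail}) is less than $0.065/(0.26\,\ell)=1/(4\ell)$.
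This proves Eq.~(\ref{goal}) and the theorem.

\subsection{Relation to earlier work}

The $n$-tuple $\mathbf S(\mathbf g)$ is Bell's sign model~\cite{Bell},
known in optimization as the hyperplane rounding of Goemans and
Williamson~\cite{GW}. The convexity estimate behind $q\ge0$ also occurs
in Refs.~\onlinecite{GW} and \onlinecite{CHTW}. It bounds the quantum
probability to lose a correlation game from below by about the
{\sl square} of the classical one. A bound on $\Delta$ requires a
linear relation, which Theorem I supplies with the exact constant.
Shifting the threshold according to $E_i$, as in the proof of
Theorem V, is an idea from approximation algorithms for
satisfiability~\cite{LLZ,CMM}.

\section{Application to quantum flux tunneling}\label{flux}

In an experiment of the Leggett-Garg type~\cite{LG}, one two-valued
observable is measured at two out of $n$ times $t_1<\ldots<t_n$. We
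allow all pairs of times, so that $\ell=n$. We assume that each
measurement projects onto one of the two eigenspaces. Then $A_i$ is the
observable at time $t_i$ in the Heisenberg picture, and case 2 of
Section~\ref{tables} applies. By Theorem IV, the two-time correlations
obey Eq.~(\ref{ebbi}) with $\Delta_n=n\sin^2(\pi/2n)$, for every
Hamiltonian, every initial state and any number of levels.

\subsection{Concrete example}

The two-state model analyzed in Ref.~\onlinecite{DHM} has the
Hamiltonian $\omega\sigma^x$ and the observable $\sigma^z$. Pair
experiments yield $E_{ij}=\cos2\omega(t_j-t_i)$. For the unpolarized
initial state the table is Eq.~(\ref{unbiased}), with $V=1$ and
$\mathbf u_i=(\cos2\omega t_i,\sin2\omega t_i)$. If
$2\omega(t_{i+1}-t_i)=\pi/n$, Theorem III gives
\begin{equation}
\Delta=n\sin^2\frac{\pi}{2n}.
\end{equation}
For $n=3$, exactly three quarters of the pairs can be grouped into
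triples in the limit of many measurements.

\subsection{Summary}

A two-state system observed at equally spaced times attains the
constant in Eq.~(\ref{ebbi}). Neither additional levels nor additional
pairs of times lower this constant.

\section{Application to Einstein-Podolsky-Rosen-Bohm experiments}
\label{eprb}

Let the two stations have $m\ge2$ and $m'\ge m$ settings. Then
$n=m+m'$ and $\ell=2m$.

\subsection{Ideal experiments}

For all states and two-valued measurements with vanishing
single-particle averages, Theorem III gives
\begin{equation}
\min\Delta=2m\sin^2\frac{\pi}{4m},
\label{eprbmin}
\end{equation}
independent of $m'$. The minimum is attained by the singlet state, with
$A_i=\sigma_1\cdot\mathbf u_i$ at the first station,
$A_j=-\sigma_2\cdot\mathbf u_j$ at the second, and the vectors of
III.2. For $m=2,3,4$ its values are approximately $0.586$, $0.402$ and
$0.304$. Thus the upper bound Eq.~(\ref{bkp}) is the exact optimum. By
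III.3, spin measurements on the singlet attain it only if $2m$ of the
measurement axes are coplanar and equally spaced.

Without any condition on the averages, Theorem V gives
\begin{equation}
\frac{1}{2+1.04\,m}\le\inf\Delta\le2m\sin^2\frac{\pi}{4m}
<\frac{\pi^2}{8m}.
\label{eprball}
\end{equation}
As $m\to\infty$, the ratio of the two bounds tends to
$0.13\,\pi^2<1.29$. It is essential that the variables are two-valued.
With more values, finitely many settings suffice to reach
$\Delta=0$~\cite{Aolita}.

\subsection{Noise and finite data sets}

Spin measurements on a mixture of the singlet, with weight $V$, and
white noise yield the table Eq.~(\ref{unbiased}). For $V\ge V_{2m}$,
the minimum of $\Delta$ over all directions of the magnets is therefore
\begin{equation}
m\Big(1-V\cos\frac{\pi}{2m}\Big).
\end{equation}
In this range the chained inequality remains optimal.

Finally, let each of the $mm'$ experiments record $M$ pairs. Suppose
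that all relative frequencies are within $\epsilon$ of a quantum table
with vanishing single-particle averages. By Eqs.~(\ref{data}),
(\ref{lipschitz}) and (\ref{eprbmin}), the number $N$ of $n$-tuples
that can be assembled from the data satisfies
\begin{equation}
\frac NM\ge2m\sin^2\frac{\pi}{4m}-4m\epsilon-\frac{4mm'}{M}.
\end{equation}
For a general quantum table the first term is replaced by
$1/(2+1.04\,m)$. The observed single-particle averages need not agree
between the experiments. For $m=m'=2$ the first term is $2-\sqrt2$, in
agreement with the fraction of about $0.585$ reported for simulated
singlet data in Ref.~\onlinecite{DR23}.

\section{Summary and Conclusions}\label{conclusions}

The EBBI of Ref.~\onlinecite{DHM} apply to quantum experiments that
produce $n$-tuples. We have shown that quantum experiments that produce
pairs always contain a definite fraction of $n$-tuples, and hence obey
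a weakened form of every EBBI. The main conclusions are:

\begin{itemize}
\item
If the single-variable averages vanish, the fraction of $n$-tuples is
at least $\Delta_\ell=\ell\sin^2(\pi/2\ell)$. This is the exact minimum
if all pairs are measured ($\ell=n$) and for every EPRB experiment
($\ell=2m$). It is attained only if the vectors contain the regular
configuration of the chained inequality.
\item
For every quantum state, each Boole-Bell correlation inequality holds
in the form Eq.~(\ref{ebbi}). In the two cases just named, the constant
$\Delta_\ell$ cannot be improved.
\item
For arbitrary single-variable averages, the fraction is at least
$1/(2+0.52\,\ell)$. No choice of state, Hilbert space or two-valued
measurements improves on the order $1/m$ reached by the singlet.
\item
The bounds carry over to finite data sets. A deviation $\epsilon$ of
the frequencies changes $\Delta$ by at most $2\ell\epsilon$.
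\end{itemize}

Two questions remain open. We have not determined whether nonzero
single-variable averages can bring $\Delta$ below $\Delta_\ell$, that
is, whether the upper bound in Eq.~(\ref{eprball}) is exact. Nor have
we determined the exact minimum for graphs that have no cycle of length
$\ell$.

\end{document}
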